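# The Price of Differential Privacy for Online Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online convex optimization, a learner chooses points $x_1,\dots,x_T$ from a convex subset of the unit ball of $\mathbb R^d$ and pays convex, 1-Lipschitz losses $f_t(x_t)$. If the losses are linear or i.i.d., an $(\varepsilon,\delta)$-differentially private learner can achieve regret $\widetilde O(\sqrt T+\sqrt d/\varepsilon)$. For general convex losses fixed in advance, it has been open whether this rate is achievable. It has also been open whether the price of privacy must grow polynomially with $T$.

We show that the answer to both questions is no. We give private learners with regret
$$\widetilde O\Big(\sqrt T+\min\big\{(Td/\varepsilon^2)^{1/3},\ d/\varepsilon\big\}\Big),$$
improving the bounds $\widetilde O(d^{1/4}\sqrt{T/\varepsilon})$ and $\widetilde O(\sqrt T+T^{1/3}\sqrt d/\varepsilon^{2/3})$. We also prove that regret $\Omega(d^{4/7}/\varepsilon)$ is unavoidable already at $T=d^{6/7}/\varepsilon$.

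The learner with horizon-free privacy cost resembles an algorithm for private low-rank factorization: both obtain a few directions by input perturbation, measure the data along them with output perturbation, and finish by post-processing.

**Keywords.** Online convex optimization, differential privacy, sketching, fingerprinting.

## 1 Introduction

Online convex optimization models prediction systems that are updated as users arrive. Each loss function encodes one user's data, and every later decision can leak it.

**Problem 1.** Let $K$ be a convex body in the unit ball of $\mathbb R^d$. Convex, 1-Lipschitz functions $f_1,\dots,f_T:K\to\mathbb R$ are fixed in advance. In round $t$, the learner outputs $x_t\in K$ and then receives $f_t$. Its *regret* is
$$\mathbb E\sum_{t}f_t(x_t)-\min_{x\in K}\sum_t f_t(x).$$

**Definition 1.** A learner is *$(\varepsilon,\delta)$-differentially private* if, for any two loss sequences differing in one round, the laws $P,P'$ of $(x_1,\dots,x_T)$ satisfy $P(S)\le e^\varepsilon P'(S)+\delta$ for every event $S$.

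This problem has been studied since [JKT12]. The only general lower bound we know of is $\Omega(\sqrt T+\sqrt d/\varepsilon)$, inherited from offline optimization [BST14]. It is attained, up to logarithms, for linear losses (by the method of [AS17] with Gaussian noise) and for i.i.d. losses [AFKT23a]. For general losses a polynomial gap has remained.

**Our Results.** We improve both sides of this gap (Table 1).

1. Privacy costs at most an additive $\widetilde O(d/\varepsilon)$, however long the horizon.
2. It also costs at most $\widetilde O((Td/\varepsilon^2)^{1/3})$, which is better in high dimension.
3. The rate for linear and i.i.d. losses is impossible in general.

| Source | Type | Regret, up to logarithms ($T\ge\sqrt d/\varepsilon$) |
|---|---|---|
| [ST13, KMS+21] | upper | $d^{1/4}\sqrt{T/\varepsilon}$ |
| [AKLT24] | upper | $\sqrt T+T^{1/3}d^{1/2}\varepsilon^{-2/3}$ |
| Theorem 3 | upper | $\sqrt T+d/\varepsilon$ |
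| Theorem 4 | upper | $\sqrt T+T^{1/3}d^{1/3}\varepsilon^{-2/3}$ |
| from [BST14] | lower | $\sqrt T+\sqrt d/\varepsilon$ |
| Theorem 12 | lower | $\min\{T^{1/5}d^{2/5}\varepsilon^{-4/5},\ d^{4/7}/\varepsilon\}$ |

*Table 1: Bounds for Problem 1 under $(\varepsilon,\delta)$-differential privacy.*

Throughout, $\varepsilon\le1$, $T\ge3$, and $\widetilde O$ hides powers of $\log(T/\delta)$. We write $\rho=\varepsilon^2/(16\ln(e/\delta))$ and $L=\lceil\log_2T\rceil+1$.

### 1.1 Private Optimization When the Losses Are Fixed in Advance

In the earlier upper bounds, the term containing $\varepsilon$ is a power of $T$. For prediction from experts, Asi et al. [AKLT24] showed that this is unavoidable for a natural family of rarely switching learners.

> **Question 1.** Must the price of privacy in Problem 1 grow polynomially with the horizon?

**Theorem 1** (Theorems 3 and 4, informal). *Problem 1 has an $(\varepsilon,\delta)$-differentially private learner with regret $\widetilde O(\sqrt T+\min\{(Td/\varepsilon^2)^{1/3},d/\varepsilon\})$.*

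For fixed $d$, this is optimal in both $T$ and $\varepsilon$ up to logarithms.

#### 1.1.1 Comparison With Earlier Bounds

Put $B=\sqrt d/\varepsilon$ and $\tau=T/B\ge1$. Apart from $\sqrt T$, the two earlier upper bounds are $B\tau^{1/2}$ and $B\tau^{1/3}d^{1/6}$. Ours is $B\min\{\tau^{1/3},d^{1/2}\}$. In particular, the regret is $\widetilde O(\sqrt T)$ once $T\ge d^2/\varepsilon^2$, whereas [AKLT24] needs $T\ge d^3/\varepsilon^4$.

#### 1.1.2 Limits on Further Improvement

> **Question 2.** Is regret $\widetilde O(\sqrt T+\sqrt d/\varepsilon)$ achievable for all convex losses?

**Theorem 2** (Theorem 12, informal). *If $\delta\le\varepsilon^2/d^3$, every $(\varepsilon,\delta)$-differentially private learner has regret $\Omega(B\min\{\tau^{1/5},d^{1/14}\})$.*

For example, take $\varepsilon=1$, $\delta=d^{-3}$ and $T=d^{6/7}$. The rate in Question 2 is $\widetilde O(\sqrt d)$, but the regret is $\Omega(d^{4/7})$.

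The hard instance combines two kinds of loss. Short runs of similar linear losses favor the best fixed point, and a private learner can keep up only by moving in many fresh, noisy directions. Rare penalties charge for movement outside a hidden subspace. Too few users hold the penalties for the learner to find many directions of that subspace privately.

#### 1.1.3 Discussion of the Model and of What Remains Open

We settle Questions 1 and 2, but we do not determine the minimax regret for every $(T,d)$. For long horizons, the exponent of $d$ in the additive price lies between $4/7$ and $1$. Our learners use exact sampling, integration and convex minimization, and we do not study their running time.

## 2 A Two-Sketch Learner for Long Horizons

Upadhyay's algorithm for private low-rank factorization [Upa16] protects its sketches in two different ways. The sketch that locates the column space is a Gaussian projection of the input padded with a scaled identity. As in [BBDS12], the padding makes it private without further noise. The other sketches are linear and receive additive noise, and a small optimization problem combines them all.

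Our learner divides the work in a similar way. We pad the cumulative loss $F$ with $\frac\lambda2\|x\|^2$ and draw a few points from the density proportional to $\exp(-\beta(F+\frac\lambda2\|x\|^2))$. For $F=\frac12\|Ax\|^2$ on $\mathbb R^d$, this is the Gaussian whose precision matrix is $\beta$ times the padded Gram matrix $A^{\mathsf T}A+\lambda I$. Evaluation at the sampled points is a low-dimensional *linear* sketch of an arbitrary loss, so it can be released continually with little noise.

> **Figure 1: Private-Sketch-OCO**
>
> **Initialization.** Let $c>0$ be a small absolute constant. Set $p=1/50$, $v=p/32$, $q=100L$, $N=4dL/v$, and
> $$\beta=\min\{c\sqrt\rho/L^2,\ d/\sqrt T\},\qquad \lambda=dL/\beta,\qquad \eta=4\beta(\ln q)/v,$$
> $$\varsigma=3\sqrt{\beta/\lambda},\qquad \varepsilon_0=\sqrt{2\rho/(3N)},\qquad \sigma^2=24qL^2/\rho.$$
> Rounds are grouped into *epochs*, and every $N$ consecutive epochs form a *phase*.
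>
> **An epoch starting in round $s$.** Let $F$ be the sum of the losses from earlier epochs of the current phase.
>
> 1. *Input perturbation.* Draw $z_1,\dots,z_q$ independently from $\mu\propto\exp(-\beta(F+\frac\lambda2\|x\|^2))$ on $K$.
> 2. *Output perturbation.* Put $c_t(i)=f_t(z_i)-f_t(z_1)$. Use Fact 7 to maintain a noisy version $\widetilde C_t$ of $c_s+\dots+c_{t-1}$, with noise $\mathcal N(0,\sigma^2I)$.
> 3. *Post-processing.* In round $t$, play $z_i$ with probability proportional to $\exp(-\eta\widetilde C_t(i))$.
> 4. *Stopping.* After receiving $f_t$, put $f=f_s+\dots+f_t$ and
> $$V_t=\mathbb E_{x,x'\sim\mu}\min\{1,\beta|f(x)-f(x')|\}.$$
> End the epoch if $V_t+\mathrm{Lap}(4\varsigma/\varepsilon_0)\ge p/2+\zeta$, where $\zeta\sim\mathrm{Lap}(2\varsigma/\varepsilon_0)$ is drawn once per epoch.

**Theorem 3.** *Private-Sketch-OCO is $(\varepsilon,\delta)$-differentially private and has regret*
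$$O\big(\sqrt T\log T+d\,\varepsilon^{-1}\log^3T\sqrt{\log(e/\delta)}\big).$$

*Proof sketch.* The full proof is in Appendix D. When an epoch ends, its loss varies noticeably under $\mu$. Convexity then makes the best sample beat the exponential-weights benchmark by $\Omega(1/\beta)$, and the noisy sketch follows that sample at a smaller cost. After $N$ epochs, the surplus pays for discarding all data. Thus each loss influences only $N$ epochs. ∎

## 3 A Replay Learner for High Dimension

Our second learner updates one sample gradually. After each block of rounds, it takes a gradient step on the new losses. It then runs a short Langevin chain on the padded sum of *all* losses so far. The chain's noise hides the gradient step, and replaying the old losses prevents this noise from accumulating in the regret.

We first extend each loss to $\mathbb R^d$ by
$$\bar f(x)=\min_{y\in K}\{f(y)+\|x-y\|\}+\operatorname{dist}(x,K).$$
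This function is convex and 2-Lipschitz, equals $f$ on $K$, and satisfies $f(\Pi_Kx)\le\bar f(x)$, where $\Pi_K$ is Euclidean projection.

> **Figure 2: Private-Replay-OCO**
>
> **Initialization.** Set $m=\min\{T,\lceil(\rho T^2/(d\ln T))^{2/3}\rceil\}$, $J=T^3$, and
> $$\lambda^2=\frac{32d\sqrt m\ln T}{\rho}+\frac{T^2}m,\quad \beta=\frac{\rho\lambda}{32\sqrt m},\quad h=\frac1{\lambda J\sqrt m},\quad \theta=\frac{h\lambda}{1+h\lambda},\quad v=\frac{2\theta}{\beta\lambda}.$$
> Split the rounds into $m$ blocks of length at most $\ell=\lceil T/m\rceil$. Draw $x\sim\pi_0:=\mathcal N(0,I/(\beta\lambda))$.
>
> **For each block:**
>
> 1. Play $\Pi_Kx$ throughout the block.
> 2. Let $g$ be the sum of the least-norm subgradients at $x$ of the block's extended losses. Set $x\gets x-g/\lambda$.
> 3. Let $F$ be the sum of all extended losses so far, and $U=F+\frac\lambda2\|\cdot\|^2$. Repeat $J$ times:
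> $$x\gets\arg\min_y\Big\{U(y)+\frac{\|y-x\|^2}{2h}\Big\}+\mathcal N(0,vI).$$

**Theorem 4.** *Private-Replay-OCO is $(\varepsilon,\delta)$-differentially private and has regret*
$$O\big(\sqrt T+(Td\,\varepsilon^{-2}\log T\log(e/\delta))^{1/3}\big).$$

**Roadmap to Appendices.** Appendix A discusses related work, and Appendices B and C collect notation and known results. Appendices D and E prove Theorems 3 and 4, answering Question 1. Appendix F proves the lower bound, answering Question 2.

## A Related Work

The learners of [ST13, KMS+21] release noisy gradient sums. Those of [AFKT23a, AKST23, AKLT24] change their decision rarely. The last two sample from regularized Gibbs distributions and are the closest to our work. Zhou [Zho26] recently obtained an additive privacy cost for linear contextual bandits under joint privacy, a different model with stochastic linear rewards.

Theorem 3 resembles [Upa16] in design and borrows several ideas from other work. These are identically distributed tree noise [AS17], switching by the sparse vector technique [AFKT23b], pools of sampled experts [PZ23], and restarts paid for by negative regret [BLE17]. Lemma 10 is in the spirit of the small deviation inequality of [PV18].

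Private Langevin dynamics is studied in [GTU23], among others. Our analysis of Theorem 4 uses the transport inequalities of [DMM19], with a potential that is a distributional analogue of the dual objective in [SS07]. Lemma 13 is a version of the fingerprinting argument [BUV14, KLSU19].

## B Notation and Preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $W$ for the 2-Wasserstein distance, and $H(\pi)=\int\pi\ln\pi$.

Two laws are *$r$-close* if their Rényi divergences of every order $\alpha>1$, in both directions, are at most $\alpha r$. We use these facts from [BS16]:

- Closeness parameters add under adaptive composition and are preserved by post-processing.
- Laws whose likelihood ratio lies in $[e^{-\varepsilon_0},e^{\varepsilon_0}]$ are $\varepsilon_0^2/2$-close.
- $\rho$-closeness on all neighboring inputs gives $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-privacy, and hence $(\varepsilon,\delta)$-privacy for our $\rho$.

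Other parameter names are local to each algorithm or appendix.

## C Known Results Used in the Proofs

**Fact 5.** Let $\mu\propto e^{-\phi}$ and $\mu'\propto e^{-\phi'}$ on $K$, with $\phi,\phi'$ both $a$-strongly convex.

1. Every 1-Lipschitz function has variance at most $1/a$ under $\mu$ [BL76].
2. If $\phi-\phi'$ is $G$-Lipschitz, then $\mu,\mu'$ are $G^2/(2a)$-close ([GLL22], converted to Rényi divergence by [DRS22]).

**Fact 6** (sparse vector [DR14]). If every $V_t$ changes by at most $\varsigma$, the probability of each outcome of the stopping rule in Figure 1 changes by a factor of at most $e^{\varepsilon_0}$.

**Fact 7** (tree mechanism [DNPR10, CSS11, AS17]). The prefix sums of at most $T$ vectors can be released online with data-independent additive errors, each distributed as $\mathcal N(0,\sigma^2I)$. Changing one vector by norm at most $\Delta$ gives $L^2\Delta^2/(2\sigma^2)$-close outputs.

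**Fact 8** (amplification by iteration [FMTT18, Theorem 22]). Two chains start at distance at most $a$. Each repeats $J$ times a nonexpansive map followed by adding $\mathcal N(0,vI)$. If their maps differ by at most $b$ everywhere, their final states are $(a+Jb)^2/(2Jv)$-close.

**Fact 9.** Let $\nu,\pi$ have finite second moments, with $H(\pi)$ finite.

1. If $\nu^+=\nu*\mathcal N(0,vI)$, then $W^2(\nu^+,\pi)\le W^2(\nu,\pi)+v(H(\pi)-H(\nu^+))$ [DMM19, Lemma 5].
2. If $\pi_0=\mathcal N(0,I/a)$, then $W^2(\pi_0,\pi)\le(2/a)\,\mathrm{KL}(\pi\|\pi_0)$ [Tal96].

## D Proof of Theorem 3

### D.1 Correctness Proof of Private-Sketch-OCO

**Lemma 10.** *Let $Y,Y'$ be independent values of a bounded, continuous convex function under a log-concave law on $K$. Let $a=\inf\{y:\Pr[Y\le y]\ge p\}$, where $p=1/50$. If $V:=\mathbb E\min\{1,|Y-Y'|\}<p$, then*
$$a\le-\ln\mathbb Ee^{-Y}-V/12.$$

*Proof.* Write $\Phi(y)=\Pr[Y\le y]$, $b=\inf\{y:\Phi(y)\ge1/2\}$ and $\Delta=b-a$. Since $\Pr[Y\le a]\ge p$ and $\Pr[Y\ge b]\ge1/2$, we have $V\ge p\min\{1,\Delta\}$. Thus $\Delta<1$.

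The Prékopa–Leindler inequality, applied to sublevel sets, shows that $\Phi$ is log-concave. It is below $p$ to the left of $a$ and at least $1/2$ at $b$. Since $\ln(1/(2p))>3$, concavity gives
$$\Phi(a-t)\le pe^{-3t/\Delta}\qquad(t>0),$$
where the right side is $0$ if $\Delta=0$. Put $u=\mathbb E\min\{1,(Y-a)_+\}\ge\Delta/2$. Then
$$\mathbb E(a-Y)_+\le\mathbb E(e^{a-Y}-1)_+\le\int_0^\infty e^t\,\Phi(a-t)\,dt\le\frac{p\Delta}{3-\Delta}\le pu.$$
As $1-e^{-y}\ge\frac12\min\{1,y\}$ for $y\ge0$, we obtain $\mathbb Ee^{a-Y}\le1-u/2+pu\le e^{-u/4}$. Finally, $V\le2\,\mathbb E\min\{1,|Y-a|\}\le3u$. ∎

We bound the regret in three steps.

**Step (i): the schedule.** The epoch boundaries depend only on the losses and the Laplace variables. There are at most $2T$ such variables, each of scale $O(\beta/\sqrt\rho)=O(c/L^2)$. For small $c$, all have magnitude at most $p/16$ except with probability $1/T$. The exception contributes at most $2$ to the regret. Fix Laplace values outside it.

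By Fact 5, one round changes $V_t$ by at most $\sqrt{2\beta/\lambda}\le p/8$. Hence every epoch, including an unfinished last one, has final value $V<p$. Every finished epoch has $V\ge3p/8=12v$.

**Step (ii): one epoch.** For an epoch $I$, put
$$f_I=\sum_{t\in I}f_t,\qquad m_I=-\beta^{-1}\ln\mathbb E_\mu e^{-\beta f_I}.$$
Apply Lemma 10 to $\beta f_I$. Except with probability $(1-p)^q\le T^{-2}$, some sample has $\beta f_I(z_i)\le a$. The range of $f_I$ on $K$ is at most $2|I|$, so
$$\mathbb E\min_if_I(z_i)\le m_I-\frac V{12\beta}+\frac{2|I|}{T^2}.\tag{1}$$

The errors in $\widetilde C_t$ have a common law and are independent of the samples and the schedule. The expected loss is therefore unchanged if we replace them all by one $\xi\sim\mathcal N(0,\sigma^2I)$. Step 3 then becomes exponential weights with prior proportional to $e^{-\eta\xi_i}$. By Hoeffding's lemma, its loss exceeds $\min_if_I(z_i)$ by at most
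$$\frac{\ln q}\eta+2\|\xi\|_\infty+\frac\eta8\sum_{t\in I}\big(\max_ic_t(i)-\min_ic_t(i)\big)^2.$$

The first term equals $v/(4\beta)$. The second has mean at most $2\sigma\sqrt q=O(L^2/\sqrt\rho)$, which is at most $v/(4\beta)$ for small $c$. Each squared range has mean at most $2q/(\beta\lambda)$ by Fact 5. Together with (1), this gives
$$\mathbb E\sum_{t\in I}f_t(x_t)\le m_I-\frac V{12\beta}+\frac v{2\beta}+O\Big(\frac{L^2}\lambda+\frac1{T^2}\Big)|I|.\tag{2}$$

**Step (iii): one phase.** Fix $x^*\in K$, and let $F$ be the total loss of the phase. Its first epoch uses $\mu_0\propto e^{-\beta\lambda\|x\|^2/2}$. The set $(1-1/T)x^*+K/T$ has $\mu_0$-measure at least $e^{-\beta\lambda/2}T^{-d}$, and $F\le F(x^*)+2$ on it. The terms $m_I$ telescope, so
$$\sum_Im_I=-\beta^{-1}\ln\mathbb E_{\mu_0}e^{-\beta F}\le F(x^*)+2+\frac\lambda2+\frac{d\ln T}\beta\le F(x^*)+2\lambda.$$

In a finished epoch, the two middle terms of (2) total at most $-v/(2\beta)$. A finished phase therefore gains $Nv/(2\beta)=2\lambda$, which cancels its cost. Only the last phase can be unfinished, and it costs at most $2\lambda+v/(2\beta)$.

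Since $\lambda\ge L\sqrt T$, the total regret is
$$O(\lambda+L^2T/\lambda)=O(\lambda)=O\big(L\sqrt T+dL^3/\sqrt\rho\big).\qquad∎$$

### D.2 Privacy Proof of Private-Sketch-OCO

Fix inputs differing in round $t^*$. We reveal the whole schedule, then all samples, then all noisy sums. By Fact 5, changing one loss in $F$ makes the two laws $\mu$ $(2\beta/\lambda)$-close. By Pinsker's inequality, their total variation distance is at most $\sqrt{\beta/\lambda}$.

*Schedule.* If $t^*$ lies in an earlier epoch of the current phase, $V_t$ changes by at most $2\sqrt{\beta/\lambda}$. If it lies in the current epoch, Fact 5 bounds the change by $2\sqrt{2\beta/\lambda}$. Both are at most $\varsigma$.

The stopping decisions before round $t^*$ have the same law on both inputs. Conditioning on them therefore preserves the ratio bound of Fact 6. The phase containing $t^*$ has at most $N$ further endpoints, and later phases ignore $f_{t^*}$. So the schedules are $N\varepsilon_0^2/2=\rho/3$-close.

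*Samples.* Given the schedule, at most $qN$ samples depend on $f_{t^*}$. They cost $2qN\beta/\lambda=O(L\beta^2)\le\rho/3$.

*Sums.* Given the schedule and samples, one vector in one tree changes, by norm at most $4\sqrt q$. This costs $\rho/3$ by Fact 7.

The decisions are obtained from these releases by post-processing. ∎

## E Proof of Theorem 4

### E.1 Correctness Proof of Private-Replay-OCO

Let $F$ be the current cumulative extended loss and $\nu$ the law of the current point. Define
$$\mathcal E(\pi)=\mathbb E_\pi F+\beta^{-1}\mathrm{KL}(\pi\|\pi_0),\qquad S(\nu)=\sup_\pi\Big\{\frac\lambda2W^2(\nu,\pi)-\mathcal E(\pi)\Big\}.$$
The supremum is over laws with finite second moment and finite entropy. Up to an additive constant, $\mathcal E(\pi)=\mathbb E_\pi U+H(\pi)/\beta$. Initially $S=0$ by Fact 9. Our parameters also give $d/(\beta\lambda)\le1$.

**Lemma 11.** *One iteration of Step 3 increases $S$ by at most $h\lambda e_0$, where $e_0=2T\sqrt{vd}+\lambda vd/2$.*

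*Proof.* Let $y$ be the minimizer computed from $x$, and let $\nu^+$ be the law after noise is added. The minimized function is $(\lambda+1/h)$-strongly convex, so for every $u$,
$$\frac\lambda2\|y-u\|^2\le(1-\theta)\frac\lambda2\|x-u\|^2+\theta\big(U(u)-U(y)\big).$$
Integrate over an optimal coupling of $x\sim\nu$ and $u\sim\pi$. Then apply Fact 9, using $\lambda v/2=\theta/\beta$ and $\mathbb E_{\nu^+}U\le\mathbb EU(y)+e_0$. This gives
$$\frac\lambda2W^2(\nu^+,\pi)\le(1-\theta)\frac\lambda2W^2(\nu,\pi)+\theta\big(\mathcal E(\pi)-\mathcal E(\nu^+)+e_0\big).$$
Subtract $\mathcal E(\pi)$ and take the supremum:
$$S(\nu^+)\le(1-\theta)S(\nu)-\theta\,\mathcal E(\nu^+)+\theta e_0.$$
The law $\nu^+$ has finite second moment and entropy, so $S(\nu^+)$ is finite. Choosing $\pi=\nu^+$ in its definition shows that $-\mathcal E(\nu^+)\le S(\nu^+)$. Rearranging proves the lemma, since $\theta/(1-\theta)=h\lambda$. ∎

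There are $mJ$ iterations, and $vd\le2\theta\le2/(J\sqrt m)$. Together they increase $S$ by at most $\sqrt m\,e_0\le3+\lambda$.

Now consider Step 2, and let $f$ be the block's total extended loss. Convexity and $\|g\|\le2\ell$ give
$$\frac\lambda2\|x-g/\lambda-u\|^2\le\frac\lambda2\|x-u\|^2+f(u)-f(x)+\frac{2\ell^2}\lambda.$$
Integrate over an optimal coupling. Since $f$ is added to $F$ at the same time, the potential $S$ increases by at most $-\mathbb Ef(x)+2\ell^2/\lambda$.

At the end, $S\ge-\mathcal E(\pi)$ for every admissible $\pi$. Hence
$$\mathbb E\sum_tf_t(x_t)\le\mathcal E(\pi)+\frac{2m\ell^2}\lambda+3+\lambda.$$
For $x^*\in K$, take $\pi=\mathcal N(x^*,I/(\beta\lambda T^2))$. Then
$$\mathcal E(\pi)\le F(x^*)+2+\frac\lambda2+\frac{d\ln T}\beta.$$
We have $(d\ln T)/\beta\le\lambda$ and $2m\ell^2/\lambda\le8\lambda$, so the regret is $O(\lambda)$.

If $\rho T^2\ge d\ln T$, the choice of $m$ gives $\lambda=O(\sqrt T+(Td\ln T/\rho)^{1/3})$. Otherwise the trivial regret bound $2T$ proves the theorem. ∎

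### E.2 Privacy Proof of Private-Replay-OCO

Reveal the point $x$ at the start of each block, and condition on it. In block $j$, the results of Step 2 on neighboring inputs differ by at most $a_j$. Here $a_j=4/\lambda$ for the block containing the changed loss, and $a_j=0$ otherwise.

The proximal maps in Step 3 are nonexpansive. Their objectives are $(1/h)$-strongly convex and differ by a 4-Lipschitz function, so the maps differ by at most $4h$. Also $Jv\ge Jh/\beta$, because $h\lambda\le1$. By Fact 8 and composition, the closeness parameter is at most
$$\sum_{j=1}^m\frac{(a_j+4Jh)^2}{2Jv}\le\frac{64}{\lambda^2}\cdot\frac\beta{2Jh}=\frac{32\beta\sqrt m}\lambda=\rho.\qquad∎$$

## F Regret Lower Bound for General Convex Losses

**Theorem 12.** *There are constants $c_0,C>0$ with the following property. Let $d\ge C$, $T\ge C\sqrt d/\varepsilon$ and $\delta\le\varepsilon^2/d^3$, and let $K$ be the unit ball. For every $(\varepsilon,\delta)$-differentially private learner, some fixed loss sequence forces regret at least*
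$$c_0\min\{T^{1/5}d^{2/5}\varepsilon^{-4/5},\ d^{4/7}\varepsilon^{-1}\}.$$

We will use the next lemma twice, once for each kind of loss.

**Lemma 13.** *Let $\theta\sim\mathcal N(0,s^2I_D)$, and let $X_i=\theta+\mathcal N(0,\omega^2I_D)$ for $i\le n$, with independent noises. Let $w\in\mathbb R^D$ be $(\varepsilon,\delta)$-differentially private output computed from $X_1,\dots,X_n$. Then*
$$\mathbb E\langle w,\theta\rangle\le\frac{ns^2}\omega\Big(\varepsilon\,\mathbb E\|w\|+4\sqrt{\delta D}\,(\mathbb E\|w\|^4)^{1/4}\Big).$$

*Proof.* The centered Gaussian vector $\theta-(s^2/\omega^2)\sum_i(X_i-\theta)$ is uncorrelated with every $X_j$, so it is independent of $w$. Thus
$$\mathbb E\langle w,\theta\rangle=\frac{s^2}{\omega^2}\sum_i\mathbb EZ_i,\qquad Z_i=\langle w,X_i-\theta\rangle.$$

Let $w'$ be the output when $X_i$ is resampled given $\theta$, and put $Z'=\langle w',X_i-\theta\rangle$. Then $Z'$ is symmetric, and $\mathbb E(Z')_+=\omega\,\mathbb E\|w\|/\sqrt{2\pi}$. For $t>0$, privacy gives
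$$\Pr[Z_i>t]-\Pr[Z_i<-t]\le(e^\varepsilon-e^{-\varepsilon})\Pr[Z'>t]+2\delta.$$
Integrate this up to $R$, and use Chebyshev's inequality beyond $R$:
$$\mathbb EZ_i\le\varepsilon\omega\,\mathbb E\|w\|+2\delta R+\mathbb EZ_i^2/R.$$
By Cauchy–Schwarz, $\mathbb EZ_i^2\le\sqrt3\,\omega^2D(\mathbb E\|w\|^4)^{1/2}$. Optimizing $R$ completes the proof. ∎

*Proof of Theorem 12.* Let $k=\lfloor d/17\rfloor$. Choose a large constant $C_1$ and then a small constant $c$, and set
$$\gamma_0=c\min\{(\varepsilon T/\sqrt d)^{1/5},d^{1/14}\},\qquad m=\lceil C_1\gamma_0^8\rceil,\qquad \ell=\Big\lceil\frac{\gamma_0\sqrt k}{\varepsilon\sqrt m}\Big\rceil.$$
For large $C$ we have $\gamma_0\ge1$ and $m\le k$. Define
$$T_0=m\ell,\qquad G=\ell\sqrt m,\qquad \gamma=\frac{\varepsilon G}{\sqrt k}\in[\gamma_0,2\gamma_0],\qquad p=\frac{8\ell\varepsilon}{\sqrt k}=\frac{8\gamma}{\sqrt m},$$
$$n=pT_0=8\gamma G,\qquad \varphi=\frac1{32\gamma},\qquad A=\frac{n\varepsilon}{\varphi\sqrt k}=256\gamma^3.$$
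Since $T_0=O(\gamma_0^5\sqrt k/\varepsilon)$ and $A\sqrt m=O(\gamma_0^7)$, our constants ensure
$$T_0\le T,\qquad p\le1,\qquad \frac{4\gamma A}{\sqrt m}\le\frac1{20},\qquad 5A\sqrt{m/k}\le\frac1{20}.\tag{3}$$

**The instance.** Write $x=(y,z)\in\mathbb R^k\times\mathbb R^{16k}$, ignoring leftover coordinates. Split the first $T_0$ rounds into $m$ blocks of length $\ell$. Later losses are zero. Draw the following independently:

- $16k\times k$ matrices $M$ and $\Xi_t$ with $\mathcal N(0,1/(16k))$ entries;
- vectors $\theta_j,\xi_t\sim\mathcal N(0,I_k/k)$;
- bits $b_t$ with mean $p$.

For $t$ in block $j$, put $g_t=\theta_j+\xi_t$, $M_t=M+\varphi\Xi_t$, and
$$f_t(y,z)=-\langle g_t,y\rangle+b_t\|z-M_ty\|.$$
The learner receives the 1-Lipschitz loss $f_t/7$ if $\|g_t\|\le3$ and $\|b_tM_t\|\le3$, and the zero loss otherwise.

By standard Gaussian norm bounds, this truncation changes the expected regret by $O(T_0e^{-\Omega(k)})$. That is $o(G)$, since $T_0\le G\sqrt k$. We may therefore evaluate the learner's decisions on the $f_t$ themselves. The same bounds put all singular values of $M$ in $[1/2,3/2]$ except with probability $2e^{-k/2}$.

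**The comparator.** If $\|M\|\le3/2$, take
$$y^*=\frac{\sum_j\theta_j}{2\|\sum_j\theta_j\|},\qquad z^*=My^*,$$
which lies in $K$. Otherwise take the origin. We have $\mathbb E\|\sum_j\theta_j\|\ge0.9\sqrt m$, and the expected penalty is at most $n\varphi/2=G/8$. Hence the comparator's expected total loss is at most $-0.3G$.

It remains to show that the learner's expected loss is at least $-0.1G$. Let $\widehat M_t=\mathbb E[M\mid x_1,\dots,x_t]$, with $\widehat M_0=0$. The first claim says that the decisions reveal little about $M$.

**Claim 14.** $Q:=\mathbb E\|\widehat M_{T_0}\|_F^2\le A^2$.

*Proof.* The matrix $\widehat M_{T_0}$ is a function of the decisions. Given the bits $b_t$, it is therefore private with respect to the $\sum_tb_t$ observed matrices $M_t$. Apply Lemma 13 with $D=16k^2$ and $s^2/\omega=1/(4\varphi\sqrt k)$.

Now average over the bits by Cauchy–Schwarz. We have $\mathbb E(\sum_tb_t)^2\le2n^2$, and Jensen's inequality gives $(\mathbb E\|\widehat M_{T_0}\|_F^4)^{1/4}\le2\sqrt k$. Thus
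$$Q=\mathbb E\langle\widehat M_{T_0},M\rangle\le\frac{\sqrt2\,n}{4\varphi\sqrt k}\big(\varepsilon\sqrt Q+32k^{3/2}\sqrt\delta\big)\le\frac A2(\sqrt Q+1).$$
Since $A\ge1$, this forces $\sqrt Q\le A$. ∎

Put $D_j^2=\mathbb E\|\widehat M_{j\ell}-\widehat M_{(j-1)\ell}\|_F^2$. Martingale increments are orthogonal, so $\sum_jD_j^2=Q\le A^2$.

**Claim 15.** *For every round $t$ in block $j$,* $\ \mathbb Ef_t(x_t)\ge-5A/\sqrt k-pD_j/2$.

*Proof.* Write $x_t=(y_t,z_t)$ and $r_t=\mathbb E\|z_t-My_t\|$. The variables $\xi_t,b_t,\Xi_t$ are independent of $(x_t,M)$. Jensen's inequality therefore gives
$$\mathbb Ef_t(x_t)\ge-\mathbb E\langle\theta_j,y_t\rangle+pr_t.\tag{4}$$

Let $s=(j-1)\ell$. Let $P$ project onto the span of the right singular vectors of $M-\widehat M_s$ whose singular values are below $1/4$. We bound the gain inside and outside this subspace separately.

*Inside.* If the least singular value of $M$ is at least $1/2$, then $\|\widehat M_su\|\ge1/4$ for every unit vector $u$ in the range of $P$. Hence
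$$\mathbb E\operatorname{rank}P\le16\,\mathbb E\|\widehat M_s\|_F^2+2ke^{-k/2}\le17A^2.$$
The projector $P$ depends only on $M$ and $x_1,\dots,x_s$, so it is independent of $\theta_j$. Therefore
$$\mathbb E\langle\theta_j,Py_t\rangle\le\mathbb E\|P\theta_j\|\le A\sqrt{17/k}.\tag{5}$$

*Outside.* The vector $w=(I-P)y_t$ has norm at most $1$. It is computed from the decisions and from $M$, which is independent of the $g$-vectors of block $j$. Treating all other data as internal randomness, $w$ is private with respect to those $\ell$ vectors. Lemma 13 gives
$$\mathbb E\langle\theta_j,w\rangle\le\frac p8\Big(\mathbb E\|w\|+\frac1k\Big).\tag{6}$$

By the definition of $P$, we have $\|w\|\le4\|(M-\widehat M_s)y_t\|$. Decompose
$$(M-\widehat M_s)y_t=(My_t-z_t)+(z_t-\widehat M_ty_t)+(\widehat M_t-\widehat M_s)y_t.$$
The middle term is the conditional expectation of $z_t-My_t$ given $x_1,\dots,x_t$. The three terms thus have expected norms at most $r_t$, $r_t$ and $D_j$. It follows that $\mathbb E\|w\|\le8r_t+4D_j$.

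Substitute (5) and (6) into (4). The terms $pr_t$ cancel, and $\sqrt{17}A/\sqrt k+p/(8k)\le5A/\sqrt k$. ∎

Sum Claim 15 over all rounds, using $\sum_jD_j\le A\sqrt m$ and (3):
$$\mathbb E\sum_tf_t(x_t)\ge-\frac{5AT_0}{\sqrt k}-\frac{nA}{2\sqrt m}=-G\Big(5A\sqrt{m/k}+\frac{4\gamma A}{\sqrt m}\Big)\ge-\frac G{10}.$$
The expected regret is therefore $\Omega(G)=\Omega(\gamma_0\sqrt d/\varepsilon)$. The instance is independent of the learner's coins, so some fixed sequence forces this regret. ∎
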